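\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf\Large Topological aspects of Abelian $p$-form gauge theories\\[2pt]
in superfield formulation: all ranks and dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\noindent
{\bf Abstract}:
The Lagrangian density and energy momentum tensor of the free two-dimensional
Abelian gauge theory are known to be $\theta\bar\theta$-components of composite
superfields built with the (anti-)BRST and (anti-)co-BRST symmetries. We show
that the same is true of the Abelian $(D-1)$-form gauge theory in every even
dimension $D$, on any oriented curved spacetime. The first new example is the
four-dimensional three-form. We then classify all systems of free Abelian
gauge fields, in the Feynman gauge, whose Lagrangian density is exact under
any collection of linear scalar fermionic symmetries. This happens if and only
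if all ranks are at least $D-1$ and, for odd $D$, there are as many $D$-forms
as $(D-1)$-forms. The energy momentum tensor is exact on-shell if and only if
the first of these two conditions holds.

\newpage

\noindent
Topological field theories (TFTs) are usually divided into two classes [1-3].
In theories of Schwarz type the classical action contains no metric, while in
those of Witten type the metric enters through BRST exact terms. The free
two-dimensional (2D) Abelian gauge theory in the Feynman gauge shares features
of both, because it has (anti-)co-BRST symmetries $(\bar s_d)s_d$ in addition
to the (anti-)BRST symmetries $(\bar s_b)s_b$. Malik [4] showed that, in flat
spacetime and modulo total derivatives, its Lagrangian density is
\begin{equation}
{\cal L}_b=\tfrac{i}{4}\,(s_b\bar s_b+s_d\bar s_d)\,(A_\mu A^\mu),
\label{old}
\end{equation}
that the symmetric energy momentum tensor has a similar form, and that both
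are therefore Grassmannian derivatives of composite superfields. A version for
the 2D non-Abelian theory followed in [5].

The search for higher-dimensional analogues has concentrated on $p$-forms in
$D=2p$ dimensions. The 4D two-form theory has co-BRST symmetries [6], but
attempts to write its Lagrangian density as a sum of exact terms fail by a
factor of one half [7]. This theory and the 6D three-form theory have
accordingly been called quasi-topological [8]. More recently, co-BRST
symmetries have been found for a one-form combined with a two-form in 3D [9],
and for a one-form combined with a three-form in 4D [10]. Witten type theories
of $p$-forms do exist in any dimension if one adds fermionic partner fields
[11]. Without such additions, we know of no analogue of (\ref{old}) above two
dimensions, and of no theorem saying when one can exist.

In this paper we settle the question for free Abelian theories. Consider, in
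$D\ge2$ dimensions, a system of $N_p$ gauge fields of rank $p$
($0\le p\le D$) with their usual ghosts in the Feynman gauge. In Minkowski
spacetime, we call a quadratic expression {\it exact} if it equals a finite
sum $\sum_i s_i\Psi_i$ modulo total derivatives. Here each $s_i$ is a local,
linear, translation invariant, Lorentz scalar fermionic symmetry of the
action, and each $\Psi_i$ is local, quadratic, translation invariant and
Lorentz covariant. The $s_i$ need not be nilpotent or have a definite ghost
number. We prove the following.

(i) {\it The Lagrangian density is exact if and only if}
\begin{equation}
N_p=0\ \ \mbox{for all } p\le D-2,\qquad\mbox{and}\qquad
N_{D-1}=N_D\ \ \mbox{if $D$ is odd}.
\label{cond}
\end{equation}

(ii) {\it When (\ref{cond}) holds, the Lagrangian density and the Hilbert
energy momentum tensor are given on every oriented pseudo-Riemannian manifold
by the explicit formulae (\ref{mainL}) and (\ref{mainT}), which generalize
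(\ref{old}). The formula for the tensor holds pointwise, with no total
derivative discarded.}

(iii) {\it The energy momentum tensor is exact on-shell if and only if
$N_p=0$ for all $p\le D-2$.}

\noindent
Thus the topological property of the 2D theory extends along the line
$p=D-1$ with $D$ even, and not along $D=2p$. The construction rests on the
fact that, for these theories, the Hodge star maps the set of all fields of
ghost number zero to itself.

We start from a single $p$-form gauge field $A$.\footnote{The metric $g$ has
any signature, and $\sigma$ is the sign of its determinant. The pointwise
product of $j$-forms is
$\langle\omega,\omega'\rangle=\frac{1}{j!}\,\omega_{\mu_1\dots\mu_j}
\omega'^{\mu_1\dots\mu_j}$, and forms of different degrees are orthogonal.
The operator $\delta$ is the formal adjoint of $d$, and
$\Delta=d\delta+\delta d$. Fermionic symmetries act from the left on the
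components of forms, so they commute with $d$, $\delta$ and $*$. The sign
$\doteq$ means equality modulo a total divergence. Integrals are taken with
the metric volume element. Complex coefficients are allowed.}
Its Feynman gauge action contains $k+1$ forms of degree $p-k$ for each
$k=0,\dots,p$ [12]. We denote them by $\Phi_{ab}$, where $a,b\ge0$ and $k=a+b$.
The field $\Phi_{ab}$ has ghost number $m=b-a$ and Grassmann parity
$\Pi=(-1)^k$, and $\Phi_{00}=A$. With two commuting variables $u,v$, which
play the role of $d\theta,d\bar\theta$, we collect this tower into
\[
\Phi=\sum_{a+b\le p}\frac{u^av^b}{\sqrt{a!\,b!}}\;\Phi_{ab}.
\]
Functions of $a$ and $b$ will act as operators by multiplying the component
$(a,b)$. For any two such polynomials we set
\begin{equation}
(\Psi,\Psi')=\sum_{a,b}\epsilon_{b-a}\,\langle\Psi_{ba},\Psi'_{ab}\rangle,
\qquad \epsilon_m=(-1)^{m(m+1)/2}.
\label{pair}
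\end{equation}
Since $\epsilon_{-m}=(-1)^m\epsilon_m$, this pairing is symmetric when both
arguments have the Grassmann parities of $\Phi$. The Lagrangian density is
\begin{equation}
{\cal L}=\tfrac12(d\Phi,d\Phi)+\tfrac12(\delta\Phi,\delta\Phi)
\doteq\tfrac12(\Phi,\Delta\Phi),
\label{lag}
\end{equation}
and the equations of motion are $\Delta\Phi=0$. The (anti-)BRST
transformations are $s_b\Phi=Q\Phi$ and $\bar s_b\Phi=\bar Q\Phi$, with
\begin{equation}
Q=d\,\partial_v+u\,\delta,\qquad \bar Q=d\,\partial_u-v\,\delta .
\label{QQ}
\end{equation}
In components they read
\[
s_b\Phi_{ab}=\sqrt{b+1}\,d\Phi_{a,b+1}+\sqrt a\,\delta\Phi_{a-1,b},\qquad
\bar s_b\Phi_{ab}=\sqrt{a+1}\,d\Phi_{a+1,b}-\sqrt b\,\delta\Phi_{a,b-1}.
\]
This is the standard $Sp(2)$ covariant form of the theory, familiar from
string field theory [13,14]. For several gauge fields one adds the towers.
From $d^2=\delta^2=0$ we obtain
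\begin{equation}
\begin{array}{ll}
Q^2=u\partial_v\,\Delta, & \bar Q^2=-v\partial_u\,\Delta,\\[2pt]
Q\bar Q=a\,\delta d-(b+1)\,d\delta,\quad & \bar QQ=(a+1)\,d\delta-b\,\delta d .
\end{array}
\label{alg}
\end{equation}
In particular $\{Q,\bar Q\}=(a-b)\Delta$, so $s_b$ and $\bar s_b$ are
nilpotent and anticommuting on-shell.

All the Grassmann signs that we need come from one identity. Shifting an index
in (\ref{pair}) and using $\epsilon_m=(-1)^m\epsilon_{m-1}$ gives
\[
\begin{array}{ll}
(\partial_v\Psi,\Psi')=-(\Pi\Psi,u\Psi'),\quad &
(u\Psi,\Psi')=-(\Pi\Psi,\partial_v\Psi'),\\[2pt]
(\partial_u\Psi,\Psi')=(\Pi\Psi,v\Psi'), &
(v\Psi,\Psi')=(\Pi\Psi,\partial_u\Psi').
\end{array}
\]
Hence both $Q$ and $\bar Q$ satisfy
\begin{equation}
(Q\Psi,\Psi')\doteq-(\Pi\Psi,Q\Psi').
\label{adj}
\end{equation}
Let $s\Phi=Q\Phi$ for any operator $Q$ that anticommutes with $\Pi$ and obeys
(\ref{adj}). For any linear differential operator $Y$, the graded Leibniz rule
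then gives
\begin{equation}
s\,(\Phi,Y\Phi)\doteq(\Pi\Phi,[Y,Q]\Phi),\qquad
s\,(\Pi\Phi,Y\Phi)\doteq(\Phi,\{Y,Q\}\Phi).
\label{leib}
\end{equation}
The choice $Y=\Delta$ shows that $s_b$ and $\bar s_b$ are symmetries.
Applying the two rules in succession, we find
\begin{equation}
s_b\bar s_b\,(\Phi,U\Phi)\doteq-(\Phi,M[U]\Phi),\qquad
M[U]=\{Q,[\bar Q,U]\}.
\label{double}
\end{equation}
We shall take $U=y\alpha$, where $y=y_{ab}$ is a numerical weight and $\alpha$
is a pointwise linear map on forms that preserves their degree. Substituting
(\ref{QQ}) in $M[U]=Q\bar QU-QU\bar Q+\bar QUQ-U\bar QQ$ yields
\begin{align}
M[y\alpha]={}&y_{ab}\,(Q\bar Q\,\alpha-\alpha\,\bar QQ)
+\big[(a+1)y_{a+1,b}+(b+1)y_{a,b+1}\big]\,d\alpha\delta\nonumber\\
&-\big[a\,y_{a-1,b}+b\,y_{a,b-1}\big]\,\delta\alpha d\nonumber\\
&+(\partial_u\,y\,\partial_v-\partial_v\,y\,\partial_u)\,d\alpha d
+(u\,y\,v-v\,y\,u)\,\delta\alpha\delta .
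\label{M}
\end{align}
The last line vanishes in each of the three cases used below: when
$\alpha=1$; when $y$ depends only on $a+b$; and when $y$ is supported on the
zero-forms. In the third case the reason is that $d$ never produces a
zero-form, while $\delta$ annihilates one.

We turn now to the (anti-)co-BRST symmetries. The fields of ghost number zero
in a tower are the $\Phi_{aa}$, of degrees $p,p-2,p-4,\dots$. A system that
obeys (\ref{cond}) is a sum of copies of the following blocks:
\begin{center}
\begin{tabular}{lll}
block & gauge fields & degrees at ghost number zero\\ \hline
I ($D$ even) & one $(D-1)$-form & $1,3,\dots,D-1$\\
II ($D$ even) & one $D$-form & $0,2,\dots,D$\\
III ($D$ odd) & one $(D-1)$-form, one $D$-form & $0,1,\dots,D$
\end{tabular}
\end{center}
Each listed degree occurs exactly once, so the Hodge star acts on the ghost
number zero sector of each block. It is enough to treat one block. Choose
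$\kappa$ with $\kappa^2=-\sigma$, taking $\kappa=1$ for a Lorentzian metric in
even $D$, and define
\begin{equation}
R=r\equiv\kappa\,*\ \ \mbox{on } m=0,\qquad R=+1\ \ \mbox{on } m>0,\qquad
R=-1\ \ \mbox{on } m<0 .
\label{R}
\end{equation}
The pairing (\ref{pair}) couples $m$ to $-m$, and
$\langle *\omega,*\omega'\rangle=\sigma\langle\omega,\omega'\rangle$. It
follows that $(R\Psi,R\Psi')=-(\Psi,\Psi')$. Moreover, $R$ commutes with $\Pi$
and $\Delta$. For any function $f$ we also have
\begin{equation}
r\,(d f\delta)\,r^{-1}=\delta f d,\qquad r\,(\delta f d)\,r^{-1}=d f\delta,
\label{swap}
\end{equation}
because $*$ exchanges $d$ and $\delta$ up to a sign, which occurs twice.
Following the idea that co-BRST symmetry is the conjugate of BRST symmetry
under a discrete duality [6-8], we put
\begin{equation}
s_d\Phi=Q_d\Phi,\quad Q_d=R\bar QR^{-1};\qquad
\bar s_d\Phi=\bar Q_d\Phi,\quad \bar Q_d=RQR^{-1}.
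\label{co}
\end{equation}
These local, covariant transformations carry ghost numbers $-1$ and $+1$. The
operators $Q_d,\bar Q_d$ commute with $\Delta$ and inherit (\ref{adj}), so
$s_d$ and $\bar s_d$ are symmetries by (\ref{leib}). By (\ref{alg}) they are
nilpotent and anticommuting on-shell. The derivation of (\ref{double}) applies
to them unchanged and gives
\begin{equation}
\bar s_d s_d\,(\Phi,RUR^{-1}\Phi)\doteq-(\Phi,R\,M[U]\,R^{-1}\Phi).
\label{doubled}
\end{equation}

For block I, the four symmetries obey the whole algebra of the 2D theory. Here
$*^2=-\sigma$ on odd forms, so $R^2=1$. The operator $Q$ lowers the label $m$
by one and $\bar Q$ raises it by one. Consider
$\{Q,\bar Q_d\}=QRQR+RQRQ$ on a component with $m\ne1$. The $R$ between the two
$Q$'s is a sign, so both terms contain $Q^2$ and hence $\Delta$. For $m=1$ we
get $QrQ-QrQ=0$. The same argument, with exceptional value $m=-1$, applies to
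$\{\bar Q,Q_d\}$. Next, $W=\{Q,Q_d\}$ preserves $m$, and
$\{\bar Q,\bar Q_d\}=RWR$. For $m\ne0$ this equals $W$. For $m=0$ we have
$\bar QQ=-Q\bar Q$, so $W=Q\bar Q\,r+r\,Q\bar Q$, which commutes with $r$.
Finally, $[W,Q]=[Q_d,Q^2]$ contains $\Delta$, and similarly for the other
three operators. Thus, on-shell,
\begin{equation}
\begin{array}{c}
s^2=0,\qquad [s_w,s]=0\qquad (s=s_b,\bar s_b,s_d,\bar s_d),\\[3pt]
\{s_b,\bar s_b\}=\{s_d,\bar s_d\}=\{s_b,\bar s_d\}=\{\bar s_b,s_d\}=0,\\[3pt]
s_w\equiv\{s_b,s_d\}=\{\bar s_b,\bar s_d\}.
\end{array}
\end{equation}
No second gauge field is needed here, in contrast to the off-shell
construction of [10]. Let $\phi$ denote the one-form of ghost number zero.
Just as $dA$ is (anti-)BRST invariant, $\delta\phi$ is (anti-)co-BRST
invariant. For $D=2$ one has $\phi=A$, and $\delta\phi$ is the gauge-fixing
function. For $D\ge4$, $\phi$ is a different member of the tower, and it is
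$\delta\phi$ rather than $\delta A$ that is preserved.

To pass to superfields in the sense of [4,15], we introduce
\begin{equation}
\Phi^{(b)}=(1+\bar\theta s_b)(1+\theta\bar s_b)\,\Phi,\qquad
\Phi^{(d)}=(1+\bar\theta\bar s_d)(1+\theta s_d)\,\Phi
\end{equation}
on a $(D+2)$-dimensional supermanifold. Each factor in brackets is an
automorphism of the algebra of fields, since $\theta^2=\bar\theta^2=0$. For
any local polynomial $F$ we therefore have, off-shell,
\begin{equation}
\partial_{\bar\theta}\partial_\theta\,F(\Phi^{(b)})=s_b\bar s_b\,F(\Phi),\qquad
\partial_{\bar\theta}\partial_\theta\,F(\Phi^{(d)})=\bar s_d s_d\,F(\Phi).
\label{super}
\end{equation}

We can now treat the Lagrangian density. Let $H_j=1+\frac12+\dots+\frac1j$ be
the harmonic numbers, with $H_0=0$, and define
\begin{equation}
h_{ab}=1-H_{\max(a,b)},\qquad K(\Phi)=\tfrac12(\Phi,h\Phi),\qquad
\tilde K(\Phi)=\tfrac12(\Phi,RhR^{-1}\Phi).
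\end{equation}
Equations (\ref{alg}) and (\ref{M}) with $\alpha=1$ give
\begin{align*}
M[h]={}&\big[a(h_{ab}-h_{a-1,b})+b(h_{ab}-h_{a,b-1})\big]\,\delta d\\
&+\big[(a+1)(h_{a+1,b}-h_{ab})+(b+1)(h_{a,b+1}-h_{ab})\big]\,d\delta .
\end{align*}
For $a<b$, the differences in the first index vanish, and each of the other
two terms in the brackets equals $-1$. The case $a>b$ is symmetric. For $a=b$,
the first bracket is $0$ and the second is $-2$. If $P$ projects onto $m=0$,
this says
\[
M[h]=-\Delta-P\,(d\delta-\delta d).
\]
By (\ref{swap}), conjugation with $R$ reverses the sign of the last term.
Writing ${\cal A}=P\Phi$ for the sum of the fields of ghost number zero, we
obtain from (\ref{double}) and (\ref{doubled})
\begin{align*}
s_b\bar s_b\,K&\doteq{\cal L}+\tfrac12\langle\delta{\cal A},\delta{\cal A}\rangle
-\tfrac12\langle d{\cal A},d{\cal A}\rangle,\\
\bar s_d s_d\,\tilde K&\doteq{\cal L}
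-\tfrac12\langle\delta{\cal A},\delta{\cal A}\rangle
+\tfrac12\langle d{\cal A},d{\cal A}\rangle .
\end{align*}
The extra terms cancel in the sum. {\it Hence, for every system obeying
(\ref{cond}), on any oriented pseudo-Riemannian manifold and without using the
equations of motion,}
\begin{equation}
{\cal L}\doteq\tfrac12\big(s_b\bar s_b\,K+\bar s_d s_d\,\tilde K\big)
=\frac12\,\frac{\partial}{\partial\bar\theta}\frac{\partial}{\partial\theta}
\Big[K(\Phi^{(b)})+\tilde K(\Phi^{(d)})\Big].
\label{mainL}
\end{equation}

It is useful to look at the two lowest cases of block I. For $D=2$, put
$\Phi_{01}=C$, $\Phi_{10}=-i\bar C$ and
$(*\omega)_\mu=-\varepsilon_{\mu\nu}\omega^\nu$. Then ${\cal L}=-{\cal L}_b$,
and our $s_b,\bar s_b,s_d,\bar s_d$ are $1,-i,i,1$ times those of [4]. Since
$K=\tilde K=\frac12A_\mu A^\mu$, equation (\ref{mainL}) reduces to
(\ref{old}). For the three-form in $D=4$,
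\[
K=\tfrac12\langle A,A\rangle+\tfrac12\langle\Phi_{20},\Phi_{02}\rangle
+\tfrac12\,\Phi_{21}\Phi_{12}-\tfrac56\,\Phi_{30}\Phi_{03},
\]
and $\tilde K$ is obtained by replacing $A$ with the vector $\phi=\Phi_{11}$.

We next consider the energy momentum tensor. Its form does not follow from
(\ref{mainL}) by differentiation, because the four symmetries themselves
depend on the metric. Let a dot denote a compactly supported variation
$\dot g_{\mu\nu}=\gamma_{\mu\nu}$ at fixed $\Phi$, and define $T^{\mu\nu}$ by
$\dot S=\frac12\int T^{\mu\nu}\gamma_{\mu\nu}$, where $S=\int{\cal L}$. The
variation of $\int\langle\omega,\omega'\rangle$ is
$\int\langle\omega,\alpha\omega'\rangle$, with the symmetric pointwise map
\[
\alpha=\gamma_{\mu\nu}\alpha^{\mu\nu},\qquad
\alpha^{\mu\nu}=\tfrac12g^{\mu\nu}
-\tfrac12\,(dx^\mu\wedge\iota^\nu+dx^\nu\wedge\iota^\mu).
\]
Here $\iota^\nu$ is contraction with $g^{\nu\rho}\partial_\rho$. Varying the
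adjointness of $d$ and $\delta$ gives $\dot\delta=[\delta,\alpha]$, as in
[16]. Therefore
\begin{equation}
\dot S=\tfrac12\int\big(\Phi,(\alpha\Delta+\dot\Delta)\Phi\big),\qquad
\alpha\Delta+\dot\Delta=\delta\alpha d-d\alpha\delta+d\delta\alpha+\alpha d\delta .
\label{var}
\end{equation}
Now take $y=1/(k+1)$ in (\ref{M}). The coefficient of $d\alpha\delta$ is $1$.
The coefficient of $\delta\alpha d$ is $-1$, except on $A=\Phi_{00}$, where it
is $0$. From (\ref{alg}), $Q\bar Q=a\Delta-(k+1)d\delta$ and
$-\bar QQ=b\Delta-(k+1)d\delta$. With $P_A$ the projector onto $A$, we get
\begin{equation}
M\Big[\frac{\alpha}{k+1}\Big]=-(\alpha\Delta+\dot\Delta)+P_A\,\delta\alpha d
+\frac{a\,\Delta\alpha+b\,\alpha\Delta}{k+1}.
\end{equation}
For any weight with $w_{ab}=w_{ba}$, the symmetry of (\ref{pair}) and the
identity $(\Psi,b\Psi')=(a\Psi,\Psi')$ imply
\begin{equation}
\tfrac12\big(\Phi,w\,(a\Delta\alpha+b\alpha\Delta)\Phi\big)\doteq
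(a\,w\,\alpha\Phi,\Delta\Phi).
\label{eom}
\end{equation}
Combining these relations with (\ref{double}), we find for every $p$ and $D$
\begin{equation}
\dot S=\int\Big[\tfrac12\,s_b\bar s_b\Big(\Phi,\frac{\alpha}{k+1}\Phi\Big)
+\tfrac12\langle dA,\alpha\,dA\rangle
+\Big(\frac{a\,\alpha}{k+1}\Phi,\Delta\Phi\Big)\Big].
\label{Tb}
\end{equation}
Only the middle term remains to be dealt with. It vanishes for $p=D$. For
$p=D-1$, the curvature $dA$ is a top form, on which $\alpha$ acts as the
function $f=-\frac12g^{\mu\nu}\gamma_{\mu\nu}$.

Each of the blocks I and III has exactly one tower of odd rank $2n-1$. This
tower contains the one-form $\phi=\Phi_{n-1,n-1}$, which $R$ exchanges with
the $(D-1)$-form $A$. On the zero-forms of this tower we define
\begin{equation}
z_{ab}=(-1)^{\,n-1-\min(a,b)}\;\frac{[(n-1)!]^2}{2\,a!\,b!}\qquad(a+b=2n-1).
\end{equation}
We put $z=0$ on all other components, and on the whole of block II. For
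$a+b=2n-2$, the combination $(a+1)z_{a+1,b}+(b+1)z_{a,b+1}$ equals $1$ if
$a=b$. If $a\ne b$, then $|a-b|\ge2$ and its two terms cancel. Since
$d\delta=0$ on zero-forms, (\ref{M}) with $y=z$ and $\alpha=f$ becomes
\[
M[zf]=P_\phi\,df\delta+z\,(a\Delta f+bf\Delta),
\]
where $P_\phi$ projects onto $\phi$. The weight $z$ is supported on $m\ne0$,
so it commutes with $R$. By (\ref{swap}), conjugation with $R$ turns
$P_\phi\,df\delta$ into $P_A\,\delta fd$. Equations (\ref{doubled}) and
(\ref{eom}) now give
\begin{equation}
\tfrac12f\,\langle dA,dA\rangle\doteq
-\tfrac12f\;\bar s_ds_d\,(\Phi,z\Phi)-f\,(a\,z\,\Phi,\Delta\Phi).
\end{equation}
We insert this in (\ref{Tb}). The tensor $\gamma_{\mu\nu}$ is arbitrary, and
it appears undifferentiated in the resulting integrand. {\it Hence, for every
system obeying (\ref{cond}), we have at each point}
\begin{equation}
T^{\mu\nu}=\frac{\partial}{\partial\bar\theta}\frac{\partial}{\partial\theta}
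\Big[\Big(\Phi^{(b)},\frac{\alpha^{\mu\nu}}{k+1}\,\Phi^{(b)}\Big)
+\tfrac12\,g^{\mu\nu}\big(\Phi^{(d)},z\,\Phi^{(d)}\big)\Big]
+2\,(Z^{\mu\nu}\Phi,\Delta\Phi),
\label{mainT}
\end{equation}
{\it where}
$Z^{\mu\nu}=a\,\big[\alpha^{\mu\nu}/(k+1)+\frac12\,z\,g^{\mu\nu}\big]$.
The last term vanishes on-shell. It is absent even off-shell if the variation
of the metric is accompanied by the pointwise redefinition
$\dot\Phi=-\gamma_{\mu\nu}Z^{\mu\nu}\Phi$, which leaves the gauge field $A$
unchanged. This proves (ii) and the sufficiency in (i).

We now show that no other system has an exact Lagrangian density. The argument
is a count of bosons against fermions, in the spirit of the Witten index [17],
refined by a rotation. It applies to any translation invariant quadratic
action in Minkowski spacetime,
\[
S=\tfrac12\int(\varphi^TG_0\,\varphi+\psi^TG_1\,\psi),\qquad
G_0^t=G_0,\quad G_1^t=-G_1,
\]
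whose kinetic matrices are invertible at non-null momentum $q$. Here $\varphi$
and $\psi$ list the bosonic and fermionic components. The superscript $t$
denotes transposition combined with $\partial\to-\partial$. A linear fermionic
transformation $s\varphi=B\psi$, $s\psi=B'\varphi$ is a symmetry precisely
when $G_0B+B'^tG_1=0$, that is,
\begin{equation}
B'^t=-G_0BG_1^{-1},\qquad B^t=G_1B'G_0^{-1}.
\label{sym}
\end{equation}
Suppose that a functional $F=\frac12\int(\varphi^TF_0\varphi+\psi^TF_1\psi)$,
with $F_0^t=F_0$ and $F_1^t=-F_1$, equals $\sum_is_i\int\varphi^TY_i\psi$.
Comparison of the two sides gives
\[
F_0=\sum_i(Y_iB_i'+B_i'^tY_i^t),\qquad F_1=\sum_i(B_i^tY_i-Y_i^tB_i).
\]
With $Y_i'=G_0^{-1}Y_i$ and $Y_i''=-G_1^{-1}Y_i^t$, equation (\ref{sym}) turns
these into
\[
G_0^{-1}F_0=\sum_i(Y_i'B_i'+B_iY_i''),\qquad
G_1^{-1}F_1=\sum_i(B_i'Y_i'+Y_i''B_i).
\]
Let $\rho$ be a proper Lorentz transformation that fixes $q$. If the $s_i$ and
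the functionals $\int\varphi^TY_i\psi$ are scalars, then $\rho$ commutes with
all the matrices on the right, evaluated at $q$. Cyclicity of the trace
therefore gives
\begin{equation}
{\rm tr}\,(\rho\,G_0^{-1}F_0)={\rm tr}\,(\rho\,G_1^{-1}F_1).
\label{trace}
\end{equation}
For $\rho=1$, no assumption of covariance is needed.

Take $F=S$. Then (\ref{trace}) says that $\rho$ has the same trace on the
bosons as on the fermions. For the tower of a $p$-form, the difference of
these two traces is
\[
\chi_p(\rho)=\sum_{k=0}^p(-1)^k(k+1)\,{\rm tr}_{\Lambda^{p-k}}\,\rho
=\mbox{coefficient of $x^p$ in }\ \frac{\det(1+x\rho)}{(1+x)^2},
\]
so exactness requires $\sum_pN_p\,\chi_p(\rho)=0$. For $\rho=1$ we have
$\chi_p=\binom{D-2}{p}$. This is positive for $p\le D-2$ and zero otherwise,
which forces $N_p=0$ for $p\le D-2$. If $D$ is odd, the inversion of all
$D-1$ spatial axes is a proper rotation, and it fixes a timelike $q$ at rest.
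For this $\rho$ the generating function is $(1-x)^{D-1}/(1+x)$, so
$\chi_p=(-1)^p\,2^{D-1}$ for $p\ge D-1$. This forces $N_{D-1}=N_D$ and
completes the proof of (i).

Two remarks should be added. First, the quasi-topological 4D two-form model,
equation (2.8) of [7], has one more scalar than our tower and a different
ghost kinetic term. Its kinetic matrices are still invertible off the light
cone, and it has ten bosonic and eight fermionic components. By (\ref{trace})
with $\rho=1$, {\it no choice of linear fermionic symmetries can remove the
mismatch found in} [7]. Second, non-linear $s_i$ and $\Psi_i$ do not help if
they are power series in the fields, with $s_i$ vanishing at $\Phi=0$ and
$\Psi_i$ starting at quadratic order. Their lowest terms would already solve
the linear problem. Some such restriction is necessary, because the constant
shift $sc=1$ of a fermionic scalar ghost gives the empty identity
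${\cal L}=s(c\,{\cal L})$.

It remains to prove (iii). Suppose that $T^{\mu\nu}$ is exact on-shell in
Minkowski spacetime, and contract it with a constant $\gamma_{\mu\nu}$ that is
not proportional to the metric. In (\ref{var}) we then have
$\dot\Delta=\gamma^{\mu\nu}\partial_\mu\partial_\nu$. Terms that vanish
on-shell have symbols divisible by $q^2$. After they are subtracted, the exact
functional $F$ satisfies, on both bosons and fermions,
\[
G^{-1}F=-\frac{\gamma^{\mu\nu}q_\mu q_\nu}{q^2}\;{\bf 1}
+(\mbox{a matrix polynomial in }q).
\]
The first term is not a polynomial. Hence (\ref{trace}) with $\rho=1$ requires
$\sum_pN_p\binom{D-2}{p}=0$, that is, $N_p=0$ for $p\le D-2$.

Conversely, the tensor is exact on-shell for a $D$-form by (\ref{Tb}), and for
a $(D-1)$-form in even $D$ by (\ref{mainT}). For a $(D-1)$-form in odd $D$,
equation (\ref{Tb}) reduces the question to the exactness of
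$\langle dA,dA\rangle=\sigma\,(\delta{*}A)^2$. Now $p=D-1$ is even, so
$\xi=\Phi_{0,p-1}$ and $\bar\xi=\Phi_{p-1,0}$ are fermionic one-forms. The
part of ${\cal L}$ that contains $A,\xi,\bar\xi$ is
$\frac{\sigma}{2}\langle *A,\Delta{*}A\rangle
+\epsilon_{p-1}\langle\bar\xi,\Delta\xi\rangle$, up to a divergence. The
action is therefore invariant under
\[
s'\bar\xi=*A,\qquad s'(*A)=\lambda\,\xi,\qquad
\lambda=-\sigma\,\epsilon_{p-1},
\]
with all other fields unchanged. Using $s_b\Phi_{p0}=\sqrt p\,\delta\bar\xi$
and $s_b\xi=\sqrt p\,d\Phi_{0p}$, we obtain
\begin{equation}
(\delta{*}A)^2=s'\big[(\delta\bar\xi)(\delta{*}A)\big]
+\frac{\lambda}{\sqrt p}\;s_b\big[\Phi_{p0}\,\delta\xi\big]
-\lambda\,\Phi_{p0}\,\Delta\Phi_{0p}.
\end{equation}
The last term vanishes on-shell, which proves (iii). The symmetry $s'$ is not
nilpotent, and by (i) it cannot make the Lagrangian density exact.

To summarize, the 2D result of [4] is the first member of an infinite family,
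and condition (\ref{cond}) lists all the free Abelian systems that share it.
Absence of propagating degrees of freedom is enough for the energy momentum
tensor to be exact, but in odd dimensions it is not enough for the Lagrangian
density. This agrees with a known fact about determinants. On a closed
oriented Riemannian manifold, the non-zero modes of the $(D-1)$-form tower
combine into the Ray-Singer torsion, which is trivial in even dimensions but
not in odd ones [16,18]. Our statements are local identities of the classical
gauge-fixed theory. They do not imply that the full partition function is
independent of the metric, since for a compact gauge group the sum over fluxes
depends on the total volume. It would be interesting to see how zero modes and
fluxes enter the Ward identities of $s_d$, and whether any of the theories with
$D\ge4$ admits interactions that preserve (\ref{mainL}), as the 2D theory does
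in the form given in [5].

\end{document}
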